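# The complexity of the real log-canonical threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real log-canonical threshold and its multiplicity determine the asymptotics of the marginal likelihood of a singular statistical model. In this paper we determine the complexity of computing them. Deciding whether this pair is at most a given value is complete for the existential theory of the reals. The pair can therefore be computed in polynomial space, and we also compute it in time singly exponential in the dimension. The same upper bounds hold for the complex log-canonical threshold. The main tool is an explicit triangular change of coordinates, built from complex critical values of slices, after which a Newton fan always gives the correct answer.

## 1. Introduction

Bayesian model selection rests on the marginal likelihood. For many models with hidden variables its behaviour for a large sample size $N$ is governed by an integral
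$$I(N)=\int_\Theta e^{-N|f(\theta)|}\,d\theta ,$$
where $\Theta\subset\mathbb R^d$ is a bounded semialgebraic set and $f$ is a polynomial. For a discrete model with polynomial probabilities $p_i(\theta)$ and a positive true distribution $\hat p$ in the model, one can take $f=\sum_i(p_i(\theta)-\hat p_i)^2$ (see [13]). Unless $I(N)$ decays exponentially,
$$\log I(N)=-\lambda\log N+(m-1)\log\log N+O(1). \tag{1}$$
The rational number $\lambda$ is the *real log-canonical threshold*, or *learning coefficient*, and $m$ is its *multiplicity* [21]. We write $\mathrm{RLCT}_\Theta(f)=(\lambda,m)$, and $\mathrm{RLCT}_0(f)$ for the value on all sufficiently small balls about the origin. As usual, $(\lambda,m)\le(r,\mu)$ means that $\lambda<r$, or that $\lambda=r$ and $m\ge\mu$.

For regular models the pair is $(d/2,1)$. For singular models it is needed to correct the BIC score [9], and it has mostly been found one model at a time (e.g. [1], [16]). Resolution of singularities computes it in principle, but the complexity bound of [3] lies in a Grzegorczyk class whose index grows with the dimension.

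Newton polyhedra give the answer under a nondegeneracy condition. In two variables they give the threshold after an analytic change of coordinates, but this fails in three variables [20]. Collins, Greenleaf and Pramanik [7] recover such a description in every dimension through a recursive resolution. Recently Sergeant-Perthuis, Tsigaridas and Tsukahara [18] gave a polynomial time algorithm for the local threshold in two variables. The complex threshold can be computed with Gröbner bases in the Weyl algebra (e.g. [19]). To our knowledge, no singly exponential bound was known in general for either threshold.

In this paper we determine the complexity of the real problem. Recall that $\exists\mathbb R$ is the class of problems that reduce in polynomial time to deciding existential sentences over the reals. It lies between NP and PSPACE [6]. After rescaling, we always take $\Theta$ to be the set of points of the open unit ball that satisfy a given Boolean combination of polynomial inequalities. Input polynomials have integer coefficients, and numbers are written in binary.

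**Theorem 1.** *Given $f$, $\Theta$, a rational $r\ge0$ and an integer $\mu\ge1$, it is $\exists\mathbb R$-complete to decide whether $\mathrm{RLCT}_\Theta(f)\le(r,\mu)$. The same holds for $\mathrm{RLCT}_0(f)$. Membership holds even if the polynomials are given by arithmetic circuits. Hardness holds even if $\Theta$ is the unit ball, $\mu=1$ and $f$ is an explicit sum of squares of quadratic forms.*

In statistics the threshold varies with the true distribution. Our second result finds all the cases at once.

**Theorem 2.** *Let $f$ and $\Theta$ depend on a parameter $\omega\in\mathbb R^{d'}$. Suppose they are given by an input of length $L$ involving $s$ explicit polynomials in $(\theta,\omega)$ of degree at most $D$, where $D\ge2$. In time*
$$L^{O(1)}(sD)^{(d+d')^{O(1)}}$$
*one can list all values of $\mathrm{RLCT}_\Theta(f)$ and find, for each value, a quantifier-free description of the parameters at which it is taken. Every finite $\lambda$ that occurs has numerator and denominator at most $D^{d^{O(1)}}$.*

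**Corollary 3.**

1. *The pairs in Theorem 1 can be computed in polynomial space.*
2. *The complex log-canonical threshold at the origin of an ideal $\langle h_1,\dots,h_s\rangle\subset\mathbb Q[z_1,\dots,z_d]$ can be computed in polynomial space. For explicit generators of degree at most $D\ge 2$ it can be computed in time $L^{O(1)}D^{d^{O(1)}}$.*
3. *It is $\exists\mathbb R$-complete to decide whether a semialgebraic set, given by circuits, has infinite volume.*

These are complexity bounds, and we do not claim that the algorithms are practical.

The method is to subtract from each coordinate the real part of a complex critical value of the corresponding slice. Every such value is defined by one polynomial system in the original data. No elimination is iterated, and this keeps the degrees singly exponential. Our main estimate shows that these shifts suffice to read off both $\lambda$ and $m$ from a Newton fan.

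Several ingredients are borrowed. Real parts of roots serve as centres in [7]. Volumes of slices are treated as periods by Lairez, Mezzarobba and Safey El Din [12], and the moderate growth of periods goes back to Nilsson [14]. Our perturbation is of the kind used in [2]. Testing for interior points by generic translates is due to Koiran [11], and the treatment of infinitesimal quantifiers follows Bürgisser and Cucker [5].

Section 2 collects the facts about semialgebraic sets that we need. Section 3 constructs the change of coordinates, and Section 4 proves the main estimate. In Section 5 we express the threshold through a Newton fan. The proofs of the theorems are completed in Section 6.

## 2. Volumes and quantifiers

In this section we restate the problem in terms of volumes and recall the bounds for quantifier elimination.

### 2.1. The threshold of a family

A *family* is a bounded semialgebraic set $S\subset(0,1)\times\mathbb R^d$, with fibres $S_t$. By [8], either $\operatorname{vol}S_t=0$ for all small $t$, or
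$$\operatorname{vol}S_t\asymp t^\lambda(\log 1/t)^{m-1}\qquad(t\to0)$$
for a rational $\lambda\ge0$ and an integer $m\ge1$. We write $\mathrm{RLCT}(S)=(\lambda,m)$, and use the value $(\infty,1)$ in the first case.

For $S_t=\{\theta\in\Theta:|f(\theta)|\le t\}$ we have $I(N)=\int_0^\infty e^{-y}\operatorname{vol}S_{y/N}\,dy$, so this is the pair in (1). We work with arbitrary families whose fibres lie in the open unit ball.

Throughout, $c$, $C$ and $A$ denote positive constants that may depend on the family. They never enter the algorithms. Until Section 6 the coefficients may be arbitrary real numbers.

We use semialgebraic choice and Hardt's triviality theorem freely (see [2]). We also use that a positive semialgebraic function of $t$ is comparable to a rational power of $t$ near $0$. Finally, let $P$ be a polynomial of degree at most $E$ whose largest coefficient has modulus one. The Remez inequality [4] gives, on any fixed bounded set,
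$$\operatorname{vol}\{|P|\le\varepsilon\}\le C\varepsilon^{1/E}, \tag{2}$$
where $C$ does not depend on $P$.

### 2.2. Quantifier elimination

**Proposition 4** ([2, Theorem 14.16]). *Consider a prenex formula with at most seven quantifier blocks, $v\ge2$ variables in all, and $s$ real polynomials of degree at most $D\ge2$. It is equivalent to a quantifier-free formula in $(sD)^{v^{O(1)}}$ polynomials of degree $D^{v^{O(1)}}$. For a formula of length $L$ with integer coefficients, such a formula can be computed in time $L^{O(1)}(sD)^{v^{O(1)}}$.*

As in [5], $\mathsf H\varepsilon$ means "for all sufficiently small $\varepsilon>0$". A semialgebraic condition on $\varepsilon$ is eventually constant, so $\mathsf H$ commutes with finite disjunctions.

**Lemma 5** (cf. [5]). *Let $\phi$ be an existential formula in quadratic integer polynomials, and let $b\le3$. A sentence $\mathsf H\varepsilon_1\cdots\mathsf H\varepsilon_b\,\phi$ can be converted in polynomial time into an equivalent existential sentence.*

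*Proof.* Let $L$ be its length. By Proposition 4, the formula following $\mathsf H\varepsilon_1$ is equivalent to sign conditions on nonzero integer polynomials in $\varepsilon_1$. Their coefficients have at most $2^{L^a}$ bits, for an absolute constant $a$. By Cauchy's bound they have no root in $(0,\varepsilon^*]$, where $\varepsilon^*=2^{-2^{L^a+1}}$.

We may therefore put $\varepsilon_1=\varepsilon^*$. This number is defined by polynomially many squarings, which we add to $\phi$ using new existential variables. Now repeat the argument for the remaining quantifiers. ∎

## 3. Critical values of slices

In this section we perturb the family so that almost all of its complex slices are transversal. We then use the exceptional slices to change coordinates.

### 3.1. A perturbation

Describe $S$ by a Boolean combination $\Psi$ of strict inequalities $g_j(t,\theta)>0$, $1\le j\le s$. We may assume that $g_1=1-|\theta|^2$ and that $\Psi$ implies $g_1>0$. Let $D$ be an even integer larger than all the degrees, and let $\kappa$ be a positive integer.

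Put $n=d+1$, write $\theta=(x_2,\dots,x_n)$ and introduce a new coordinate $x_1$. Define
$$G_j(t,x)=g_j(t,\theta)-t^\kappa x_1\Big(j+\sum_{i=2}^n j^{\,i}x_i^D\Big).$$
Let $T$ be the set of $(t,x)$ with $0<t<1$ and $1<x_1<2$ that satisfy $\Psi$ with $G_j$ in place of $g_j$. Since $G_1<g_1$, we have $|\theta|<1$ on $T$.

**Lemma 6.** *If $\kappa\ge D(r+2)$, then $\mathrm{RLCT}(S)\le(r,\mu)$ if and only if $\mathrm{RLCT}(T)\le(r,\mu)$.*

*Proof.* If $g_j$ is the zero polynomial, then $g_j>0$ and $G_j>0$ both fail everywhere. Otherwise $g_j(t,\cdot)$ has a coefficient of modulus at least $ct^D$ for small $t$. In the unit ball the two conditions differ only where $|g_j|\le Ct^\kappa$. By (2),
$$|\operatorname{vol}T_t-\operatorname{vol}S_t|\le Ct^{\kappa/D-1}\le Ct^{r+1}.\qquad∎$$

Fix $1\le k\le n$. For $p=(t,x_1,\dots,x_k)\in\mathbb C^{k+1}$ write $y=(x_{k+1},\dots,x_n)$ and
$$Y_p=\{y\in\mathbb C^{n-k}:G_j(p,y)=0\text{ for some }j\}.$$
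We call hypersurfaces *transversal* if, at every point, the defining equations that vanish there have independent differentials. The point $p$ is *critical* if $tx_1=0$ or if the hypersurfaces $G_j(p,\cdot)=0$ in $\mathbb C^{n-k}$ are not transversal. For $k=n$ the second condition says that some $G_j(p)$ vanishes. Let $U_k$ be the set of non-critical points.

**Lemma 7.** *The set $U_k$ is nonempty and Zariski open. Over $U_k$ the pairs $(\mathbb C^{n-k},Y_p)$ form a locally trivial fibration. Over its real points the local trivializations can be chosen to commute with complex conjugation.*

*Proof.* The case $k=n$ is clear, so let $k<n$.

All square minors of the matrix $(j^{\,i})$ are nonzero, by Descartes' rule of signs. Hence, for every index set $I$, the projective hypersurfaces
$$\sum_{i\in I}j^{\,i}z_i^D=0,\qquad 1\le j\le s, \tag{3}$$
are transversal. Indeed, suppose that $z$ has support $I'$ and satisfies the equations with $j\in J$. The matrix $(j^{\,i})_{J\times I'}$ then has a nontrivial kernel. So $|J|<|I'|$ and its rank is $|J|$. The corresponding columns of the Jacobian differ from its columns by nonzero factors.

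If $tx_1\ne0$, the top degree form of $G_j(p,\cdot)$ is a nonzero multiple of (3) with $I=\{k+1,\dots,n\}$. Thus the projective closures of our hypersurfaces, together with the hyperplane at infinity, are transversal at all points at infinity. It follows that $p\in U_k$ exactly when these $s+1$ projective hypersurfaces are transversal everywhere. This condition is Zariski open because projective space is complete.

To see that it can hold, take $t=1$ and $x_2=\dots=x_k=0$, and let $x_1\to\infty$. The homogenizations of $-G_j/x_1$ tend to (3) with $I=\{1,k+1,\dots,n\}$, and transversality is an open condition.

Local triviality follows from Ehresmann's argument: lift vector fields from the base to fields tangent to all $s+1$ hypersurfaces, and integrate. Over real points, average each lift with its conjugate. ∎

### 3.2. A reparameterization of the family

For real $t$ and $x_{<k}=(x_1,\dots,x_{k-1})$, define the set of *centres*
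$$\mathcal C_k(t,x_{<k})=\{0,1,2\}\cup\{\operatorname{Re}z:\ z\in\mathbb C,\ (t,x_{<k},z)\text{ is critical}\}.$$
By Lemma 7 there is a constant $M$ such that this set has at most $M$ elements, except on a proper algebraic subset where it equals $\mathbb R$. For $(t,x)\in T$ put
$$\delta_k(t,x)=\operatorname{dist}\big(x_k,\mathcal C_k(t,x_{<k})\big)\le1 .$$

**Definition 8.** Let $\Gamma$ be the set of $(t,u)\in(0,1)\times[-1,1]^n$ for which there is $x\in T_t$ with
$$x_k-u_k\in\mathcal C_k(t,x_{<k})\qquad(1\le k\le n).$$
Let $\Gamma^0\subset\Gamma$ be obtained by also requiring $|u_k|=\delta_k(t,x)$ for all $k$.

**Lemma 9.** *For small $t$,*
$$M^{-n}\operatorname{vol}T_t\le\operatorname{vol}\Gamma^0_t\le\operatorname{vol}\Gamma_t\le M^n\operatorname{vol}T_t .$$

*Proof.* For all but finitely many $t$, the set $Z_k\subset\mathbb R^{k-1}$ on which $\mathcal C_k$ is infinite is null, and $Z_1$ is empty. Off $Z_k$, list the centres as semialgebraic functions $c_{k,1}\le\dots\le c_{k,M}$, allowing repetitions. On $Z_k$ set these functions equal to zero.

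For $\iota\in\{1,\dots,M\}^n$ the triangular map
$$\Phi_\iota(x)=\big(x_k-c_{k,\iota_k}(x_{<k})\big)_{k=1}^n$$
is a bijection, and it preserves volume by Fubini's theorem.

Suppose that $u\in\Gamma_t$ arises from a point $x$ with $x_{<k}\in Z_k$, and take $k$ minimal. Then $u_{<k}$ lies in the image of $Z_k$ under the first $k-1$ components of some $\Phi_\iota$. Such $u$ therefore form a null set.

Up to null sets we now have $\Gamma_t=\bigcup_\iota\Phi_\iota(T_t)$ and $\Gamma^0_t=\bigcup_\iota\Phi_\iota(T_t^\iota)$. Here $T^\iota_t$ consists of the points for which $\iota$ selects nearest centres. These $M^n$ sets cover $T_t$ up to a null set, which gives the inequalities. ∎

**Example 10.** Non-real critical values matter. Consider the region $|y|(x^2+t^2)<t^3$ in the unit disc. Its area is comparable to $t^2$. Near $x=0$ its vertical slices have length $2t^3/(x^2+t^2)$, which has a peak of width $t$. No real slice degenerates there. The position of the peak is recorded by the complex slices $x=\pm it$.

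## 4. The main estimate

In this section we show that the volume of a slice has no narrow peak away from the centres. This leads to a formula for the threshold.

**Proposition 11.** *Let $\mathrm{RLCT}(T)=(\lambda,m)$ with $\lambda<\infty$. Then*
$$\beta(t):=\sup_{x\in T_t}\ \prod_{k=1}^n\delta_k(t,x)\ \asymp\ t^\lambda .$$

We need two lemmas. For real $p=(t,x_1,\dots,x_k)$ let $v_k(p)$ be the $(n-k)$-dimensional volume of the slice $T_p$. In particular $v_n$ is the indicator function of $T$. Let $\mathbb D$ be the open unit disc in $\mathbb C$.

**Lemma 12.** *Let $x(t)\in T_t$ be a continuous semialgebraic curve on $(0,t_0)$. Fix $k$, and suppose that $\delta(t)=\delta_k(t,x(t))$ is positive and continuous. Put*
$$p(t,z)=\big(t,\ x_{<k}(t),\ x_k(t)+\delta(t)z\big).$$
*Then $z\mapsto v_k(p(t,z))$ extends from $(-1,1)$ to a holomorphic function $\Pi_t$ on $\mathbb D$. Moreover, $|\Pi_t(z)|\le t^{-A}$ for $|z|\le1/2$ and all small $t$.*

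*Proof.* Let $\Omega=(0,t_0)\times\mathbb D$. By the definition of $\delta_k$, the map $p$ sends $\Omega$ into $U_k$. Since $1$ and $2$ are centres, the condition $1<x_1<2$ is preserved for real $z$. If $k=n$, no $G_j$ changes sign along the real segment, and $\Pi_t=1$. So let $k<n$.

*Continuation.* By Lemma 7 the groups $H_{n-k}(\mathbb C^{n-k},Y_{p(t,z)};\mathbb Z)$ form a local system on $\Omega$. For real $z$, the slice $T_p$ agrees outside $Y_p$ with a union of bounded components of $\mathbb R^{n-k}\setminus Y_p$. Its oriented closure is therefore a relative cycle. The real trivializations of Lemma 7 show that its class is locally constant on $(0,t_0)\times(-1,1)$.

That set is connected and $\Omega$ is simply connected. Hence the class extends to a locally constant section $\gamma(t,z)$ on $\Omega$. Define
$$\Pi_t(z)=\int_{\gamma(t,z)}dx_{k+1}\wedge\dots\wedge dx_n .$$
The form is closed and vanishes on $Y_p$, so the integral depends only on the class. Integrals of a holomorphic form over a locally constant family of relative cycles are holomorphic in the parameter (see [15]). For real $z$ the integral is the volume of the slice.

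*Growth.* By Hardt's theorem, $\Omega$ has a finite partition into connected semialgebraic sets over which the pairs $(\mathbb C^{n-k},Y_p)$ are semialgebraically trivial. On each piece, represent $\gamma$ at one point by a compact semialgebraic chain and transport this chain by the trivialization. The transported chains represent $\gamma$ throughout the piece.

Let $R(t,z)$ be the least radius $R\ge1$ of a closed ball about the origin containing the chain. This function is semialgebraic. The chains belong to finitely many semialgebraic families and have bounded multiplicities. So the Cauchy–Crofton formula bounds their volume by $CR^{n-k}$ (see [22, Chapter 5]), and
$$|\Pi_t(z)|\le CR(t,z)^{n-k}. \tag{4}$$

The function $R$ satisfies an equation $\sum_{i\le b}Q_iR^i=0$. Here the $Q_i$ are real polynomials in $(t,\operatorname{Re}z,\operatorname{Im}z)$, $b\ge1$ and $Q_b\ne0$. By Cauchy's bound, $R\le1+C/|Q_b|$. For small $t$, the polynomial $Q_b(t,\cdot)$ has a coefficient of modulus at least $t^{A}$. Hence (2) and (4) give
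$$\int_{\mathbb D}\log^+|\Pi_t|\le C\log(1/t),$$
where the integral is with respect to area. The function $\log|\Pi_t|$ is subharmonic. Averaging it over discs of radius $1/2$ completes the proof. ∎

**Lemma 13.** *Let $\phi$ be holomorphic on $\mathbb D$, with $\phi(0)=1$ and $|\phi(z)|\le e^a$ for $|z|\le1/2$, where $a\ge1$. Then $\int_{-1/4}^{1/4}|\phi|\ge c/a^2$ for an absolute constant $c>0$.*

*Proof.* Let $P$ be the Taylor polynomial of $\phi$ of degree $b=\lceil2a\rceil+2$. By Cauchy's estimates, $|\phi-P|\le e^a2^{-b}\le1/4$ on $[-1/4,1/4]$. The maximum of $|P|$ on this interval is at least $1$. Markov's inequality then gives a subinterval of length $1/(8b^2)$ on which $|P|\ge1/2$. On that subinterval $|\phi|\ge1/4$. ∎

*Proof of Proposition 11.* For small $t$ the set $T_t$ has positive volume, and every $\delta_k$ is positive almost everywhere on it. So $\beta$ is a positive semialgebraic function, and $\beta(t)\asymp t^{\lambda'}$ for some $\lambda'$.

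Choose a semialgebraic curve $x(t)\in T_t$ along which $\prod_k\delta_k\ge\beta/2$. After shrinking its domain, Lemma 12 applies for every $k$. Write $\delta_k(t)=\delta_k(t,x(t))$. Each of these functions is bounded below by a power of $t$. Put
$$V_k(t)=v_k(t,x_1(t),\dots,x_k(t)),\qquad V_0(t)=\operatorname{vol}T_t .$$

Suppose that $V_k$ is bounded below by a power of $t$. This holds for $V_n=1$. By Lemma 12 we can apply Lemma 13 to $\Pi_t/V_k(t)$ with $a=C\log(1/t)$. Since $\Pi_t\ge0$ on the real segment, Fubini's theorem gives
$$V_{k-1}(t)\ \ge\ \delta_k(t)\int_{-1/4}^{1/4}\Pi_t(z)\,dz\ \ge\ \frac{c\,\delta_k(t)V_k(t)}{\log^2(1/t)} .$$
In particular $V_{k-1}$ is also bounded below by a power of $t$. By descending induction,
$$\operatorname{vol}T_t\ge c\,\beta(t)\log^{-2n}(1/t),$$
so $\lambda'\ge\lambda$.

Conversely, $\Gamma^0_t$ lies in $\{u\in[-1,1]^n:\prod_k|u_k|\le\beta(t)\}$. This set has volume $O(\beta(t)\log^{n-1}(1/t))$. Lemma 9 now gives $\lambda'\le\lambda$. ∎

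## 5. The Newton fan

In this section we recover both $\lambda$ and $m$ from initial forms in the coordinates $(t,u)$. No nondegeneracy assumption is needed.

### 5.1. Full weights

A failure of transversality is witnessed by a point and a linear relation among at most $n$ gradients. Hence $\Gamma$ has an existential definition with $O(n^2)$ variables. By Proposition 4 it is also defined by sign conditions on nonzero polynomials $P_1,\dots,P_q$ in $(t,u)$ of degree at most $E$, where
$$E=(\kappa D)^{n^{O(1)}},\qquad q\le(s\kappa D)^{n^{O(1)}}. \tag{5}$$
These bounds do not depend on the coefficients.

Let $\mathcal N$ be the set of nonzero $\nu\in\mathbb Z^{n+1}$ with all $|\nu_i|\le E$. The hyperplanes $\nu^\perp$ cut $\mathbb R^{n+1}$ into relatively open cones, which form a fan $\Sigma$. Their closures are pointed. By Cramer's rule, every edge is generated by an integer vector whose entries have modulus at most $E_1=n!E^n$.

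For a weight $\alpha=(\alpha_0,\dots,\alpha_n)$, with $\alpha_0$ the weight of $t$, let $P^\alpha$ be the sum of the terms of $P$ of least weight. Write $\varepsilon^\alpha w=(\varepsilon^{\alpha_i}w_i)_i$. Then, for a suitable exponent $b$,
$$P(\varepsilon^\alpha w)=\varepsilon^b\big(P^\alpha(w)+o(1)\big)\qquad(\varepsilon\to0), \tag{6}$$
locally uniformly in $w$.

**Definition 14.** A weight $\alpha$ is *full* if there is $w\in\mathbb R^{n+1}$ such that all $P_j^\alpha(w)$ are nonzero and their signs satisfy the formula defining $\Gamma$. We call $w$ a *witness*. The set of full weights is denoted by $\mathcal F$.

The witnesses form an open set. By (6), each witness satisfies $\varepsilon^\alpha w\in\Gamma$ for small $\varepsilon$. Since $\Gamma$ is bounded, full weights are nonnegative.

Fullness depends only on the cone $\sigma\in\Sigma$ containing $\alpha$. It also passes to faces. Indeed, if $\alpha'\in\bar\sigma$ then $(P_j^{\alpha'})^\alpha=P_j^\alpha$, so $\varepsilon^\alpha w$ is a witness for $\alpha'$ when $\varepsilon$ is small. Thus $\mathcal F$ is a union of closed cones of $\Sigma$.

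**Proposition 15.** *Let $\mathrm{RLCT}(T)=(\lambda,m)$. If $\lambda=\infty$, no full weight has $\alpha_0>0$. Otherwise the linear form*
$$\ell(\alpha)=\alpha_1+\dots+\alpha_n-\lambda\alpha_0$$
*is nonnegative on $\mathcal F$, and the set $\mathcal F_0=\mathcal F\cap\{\ell=0\}$ has dimension $m$.*

*Proof.* We first fit boxes into $\Gamma$, and then cover $\Gamma^0$ by boxes. For $\xi\in\mathbb R^{n+1}$ write $e^{-\xi}w=(e^{-\xi_i}w_i)_i$.

*Boxes inside $\Gamma$.* Let $\sigma\ne\{0\}$ be a full cone. Choose a compact box $W$ of witnesses on which each coordinate is nonzero and varies by a factor of at most $2$.

For $\xi\in\sigma$, the weight of a non-initial term of $P_j$ exceeds the least weight by at least $c\operatorname{dist}(\xi,\partial\sigma)$, where $\partial\sigma$ is the relative boundary. So $e^{-\xi}W\subset\Gamma$ whenever this distance is large enough. On this box $t\asymp e^{-\xi_0}$. This already proves the claim for $\lambda=\infty$.

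Let $\lambda<\infty$. The box has volume comparable to $e^{-(\lambda+1)\xi_0-\ell(\xi)}$. By Lemma 9, for large $\xi_0$ the part of $\Gamma$ with $t\asymp e^{-\xi_0}$ has volume comparable to
$$e^{-(\lambda+1)\xi_0}\,\xi_0^{\,m-1}. \tag{7}$$
Taking $\xi=h\alpha$ with $h\to\infty$ gives $\ell(\alpha)\ge0$ for every full $\alpha$ with $\alpha_0>0$. A nonzero full weight with $\alpha_0=0$ has $\ell(\alpha)>0$, because it is nonnegative. Thus $\mathcal F_0$ is a union of closed cones of $\Sigma$, and $\alpha_0>0$ on $\mathcal F_0\setminus\{0\}$.

Suppose that $\sigma\subset\mathcal F_0$ has dimension $m'\ge1$. For large $h$ its section $\xi_0=h$ contains at least $ch^{m'-1}$ points that are far from $\partial\sigma$ and from each other. Their boxes are disjoint, so (7) gives $m'\le m$.

*The density of $\Gamma$.* For $\xi\in\mathbb Z^{n+1}_{\ge0}$ let $W_\xi=e^{-\xi}\{w:e^{-1}\le|w_i|\le1\text{ for all }i\}$. Since $\Gamma$ has positive volume, $0\in\mathcal F$. We claim that
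$$\operatorname{vol}(\Gamma\cap W_\xi)\le Ce^{-c\operatorname{dist}(\xi,\mathcal F)}\operatorname{vol}W_\xi . \tag{8}$$

Let $b=\operatorname{dist}(\xi,\mathcal F)$, which we may assume positive, and let $\chi>0$ be a small constant. Among the intervals $(\chi^{i+1}b,\chi^ib]$ with $0\le i\le|\mathcal N|$, one contains none of the numbers $|\langle\nu,\xi\rangle|$, $\nu\in\mathcal N$. Call it $(\chi\tau,\tau]$, so that $cb\le\tau\le b$.

Let $\alpha$ be the orthogonal projection of $\xi$ onto the common kernel of those $\nu$ with $|\langle\nu,\xi\rangle|\le\chi\tau$. Then $|\xi-\alpha|\le C\chi\tau$, with $C$ independent of $\chi$. If $\chi$ is small enough, it follows that $\alpha$ is not full, and that every other $\nu\in\mathcal N$ has the same nonzero sign at $\alpha$ and at $\xi$.

Consequently the $\xi$-weight of each term of $P_j$ outside $P_j^\alpha$ exceeds that of each term of $P_j^\alpha$ by more than $\tau$. For $w\in[-1,1]^{n+1}$ we can therefore write
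$$P_j(e^{-\xi}w)=a_j\big(\tilde P_j(w)+O(e^{-\tau})\big),\qquad \tilde P_j(w)=P^\alpha_j(e^{-\xi}w)/a_j ,$$
where $a_j>0$ makes the largest coefficient of $\tilde P_j$ have modulus one.

By (2), outside a set of $w$ of volume $O(e^{-\tau/E})$, every $P_j(e^{-\xi}w)$ has the same nonzero sign as $P_j^\alpha(e^{-\xi}w)$. Such a point $e^{-\xi}w$ is not in $\Gamma$, because $\alpha$ is not full. This proves (8).

*Covering $\Gamma^0$.* Let $h$ be a large integer. Up to a null set, the sets $W_\xi$ with $\xi_0=h$ cover the part of $\Gamma^0$ with $e^{-h-1}\le t\le e^{-h}$. By Proposition 11, $\prod_k|u_k|\le Ct^\lambda$ on this part. So it meets $W_\xi$ only if $\ell(\xi)\ge-C$. Lemma 9 and (8) now give
$$h^{m-1}\le C\sum_{\xi_0=h}e^{-|\ell(\xi)|-c\operatorname{dist}(\xi,\mathcal F)} .$$
Writing a point $\alpha\in\mathcal F$ as a nonnegative combination of the edges of its cone shows that $\operatorname{dist}(\alpha,\mathcal F_0)\le C\ell(\alpha)$. Hence $\operatorname{dist}(\xi,\mathcal F_0)\le C(|\ell(\xi)|+\operatorname{dist}(\xi,\mathcal F))$, and
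$$h^{m-1}\le C\sum_{\xi_0=h}e^{-c\operatorname{dist}(\xi,\mathcal F_0)} . \tag{9}$$

If $\mathcal F_0=\{0\}$, the right side tends to zero, which is impossible. So $\mathcal F_0$ is the cone over a finite union $\Lambda$ of polytopes in $\{\xi_0=1\}$. Let $m'=\dim\mathcal F_0$. For $\xi_0=h$ we have $\operatorname{dist}(\xi,h\Lambda)\le C\operatorname{dist}(\xi,\mathcal F_0)$. The number of such lattice points within distance $j$ of $h\Lambda$ is $O(h^{m'-1}(1+j)^n)$. The right side of (9) is therefore $O(h^{m'-1})$, and $m\le m'$. ∎

A single weight can certify both the threshold and the multiplicity. Put $B=(n+1)EE_1+1$. Call $\alpha$ *admissible for $(r,\mu)$* if one of the following holds:

- **(a)** $\alpha\in\{0,\dots,E_1\}^{n+1}$ and $\alpha_1+\dots+\alpha_n<r\alpha_0$;
- **(b)** $\alpha=\sum_{i=1}^\mu B^i\rho_i$ with linearly independent $\rho_i\in\{0,\dots,E_1\}^{n+1}$, and $\alpha_1+\dots+\alpha_n=r\alpha_0$.

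In both cases $\alpha_0>0$.

**Corollary 16.** *We have $\mathrm{RLCT}(T)\le(r,\mu)$ if and only if some weight admissible for $(r,\mu)$ is full.*

*Proof.* If $\lambda<r$, an edge of $\mathcal F_0$ gives (a). If $\lambda=r$ and $m\ge\mu$, then $\mu$ independent edges of one closed cone of $\mathcal F_0$ give (b).

Conversely, a full weight of type (a) gives $\lambda<r$, and one of type (b) gives $\lambda\le r$. Suppose that $\alpha$ is full of type (b) and that $\lambda=r$. Then its cone $\sigma$ lies in $\mathcal F_0$. For $\nu\in\mathcal N$ the integers $\langle\nu,\rho_i\rangle$ have modulus less than $B$, so $\langle\nu,\alpha\rangle=0$ forces all of them to vanish. The linear span of $\sigma$ therefore contains every $\rho_i$, and $m\ge\mu$. ∎

### 5.2. A test for fullness

The polynomials $P_j$ are too large to write down in polynomial time. The following test uses only the bounds (5).

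Put $v=n+1$. For a nonzero polynomial $Q$ on $\mathbb R^v$ of degree at most $qE$, let
$$Z_Q=\{(a_0,\dots,a_v)\in(\mathbb R^v)^{v+1}:\ \exists w\ \ Q(w+a_i)=0\text{ for all }i\}.$$
Its dimension is at most $v+(v+1)(v-1)<v(v+1)$, so it has empty interior. By Proposition 4 and (5), it is defined by nonzero polynomials of degree less than an integer $E_2=(s\kappa D)^{n^{O(1)}}$ that does not depend on $Q$.

Let $a(\eta)=(a_0(\eta),\dots,a_v(\eta))$ be the curve whose $v(v+1)$ coordinates are $\eta,\ \eta^{E_2},\ \eta^{E_2^2},\dots$. Distinct monomials of degree less than $E_2$ restrict to distinct powers of $\eta$. So for small $\eta>0$ none of the polynomials defining $Z_Q$ vanishes at $a(\eta)$. If such a point belonged to $Z_Q$, it would be an interior point. Hence
$$a(\eta)\notin Z_Q\quad\text{for all small }\eta>0. \tag{10}$$

**Lemma 17.** *A weight $\alpha\in\mathbb Z_{\ge0}^{n+1}$ is full if and only if*
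$$\mathsf H\eta\ \mathsf H\varepsilon\ \exists w\ \Big[\ \eta^2|w|^2\le1\ \wedge\ \bigwedge_{i=0}^{v}\varepsilon^\alpha\big(w+a_i(\eta)\big)\in\Gamma\ \Big]. \tag{11}$$

*Proof.* If $w$ is a witness, so is each $w+a_i(\eta)$ for small $\eta$. Then (11) follows from (6).

Conversely, suppose that (11) holds and that $\alpha$ is not full. Let $Q=\prod_jP_j^\alpha$ and fix a small $\eta$. Take solutions $w_\varepsilon$ along a sequence $\varepsilon\to0$. They are bounded, so we may assume that they converge to a point $w$.

If $Q(w+a_i(\eta))\ne0$ for some $i$, then (6) shows that $w+a_i(\eta)$ is a witness for $\alpha$. As there is no witness, $a(\eta)\in Z_Q$. This contradicts (10). ∎

## 6. Proofs of Theorems 1 and 2

In this section we assemble the results in five steps. Lemma 6, Corollary 16 and Lemma 17 give the following criterion, valid whenever $\kappa\ge D(r+2)$:
$$\mathrm{RLCT}(S)\le(r,\mu)\iff\text{(11) holds for some }\alpha\text{ admissible for }(r,\mu). \tag{12}$$

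**Step 1. Membership in $\exists\mathbb R$.** Let a family $S$, given by circuits, and the pair $(r,\mu)$ have total length $L$. All degrees are at most $2^L$. Take $D=2^{L+1}$ and $\kappa=D(\lceil r\rceil+2)$. Then $E$, $E_1$, $E_2$, $B$, all admissible weights and all exponents in $a(\eta)$ have $L^{O(1)}$ bits.

Guess an admissible weight $\alpha$, together with the $\rho_i$ in case (b). This is allowed because $\exists\mathbb R$ is closed under nondeterministic polynomial time reductions (see [10]).

A point $p$ is critical exactly when $tx_1=0$ or there are complex vectors $y$ and $\zeta\ne0$ with
$$\zeta_jG_j(p,y)=0\quad(1\le j\le s),\qquad\sum_j\zeta_j\nabla_yG_j(p,y)=0 .$$
The real and imaginary parts of these expressions have circuits of polynomial size. So do the powers of $\eta$ and $\varepsilon$ in (11), by repeated squaring.

Substitute Definition 8 into (11) and introduce an existential variable for every gate. The result is a sentence $\mathsf H\eta\,\mathsf H\varepsilon\,\phi$, where $\phi$ is existential and quadratic and has length $L^{O(1)}$. Lemma 5 converts it into an existential sentence. By (12), the problem $\mathrm{RLCT}(S)\le(r,\mu)$ is in $\exists\mathbb R$.

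For $\mathrm{RLCT}_0(f)$, take $\Theta$ to be the ball of radius $\varepsilon_0$. Criterion (12) holds for each $\varepsilon_0\in(0,1)$, and the finite set of admissible weights does not depend on $\varepsilon_0$. Since $\mathsf H$ commutes with finite disjunctions, it suffices to put $\mathsf H\varepsilon_0$ in front of (11). Lemma 5 applies again.

**Step 2. Hardness.** It is $\exists\mathbb R$-hard to decide whether quadratic integer polynomials have a common zero in the closed unit ball [17]. Given such polynomials in $y_1,\dots,y_k$, homogenize them with a variable $y_0$ and add the form $y_0^2-y_1^2-\dots-y_{k+1}^2$. We obtain quadratic forms $q_i$ on $\mathbb R^b$, where $b=k+2$. They have a common nonzero real root exactly when the original system is solvable.

Take $z\in\mathbb R^{b+1}$ and put
$$f(y,z)=\sum_iq_i(y)^2+\big(|z|^2-|y|^2\big)^2 .$$
If there is no common nonzero root, $f$ is a positive definite quartic form in $2b+1$ variables. Then $\lambda=(2b+1)/4>b/2$.

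If $y^*$ is a common root of norm one, then $f$ vanishes on the manifold $\{(|z|y^*,z):z\ne0\}$, which has codimension $b$. Near this manifold $f$ is at most a constant times the squared distance to it. Hence $\lambda\le b/2$ on every ball about the origin.

The system is therefore solvable if and only if $\mathrm{RLCT}(f)\le(b/2,1)$, both on the unit ball and at the origin. This proves Theorem 1.

**Step 3. The size of the threshold.** Suppose that $\mathrm{RLCT}(S)=(\lambda,m)$ with $\lambda<\infty$. For small $t$, the radius of the largest open ball in $S_t$ is positive. Its graph is defined by a formula with $O(d)$ variables and at most four quantifier blocks. By Proposition 4, near $t=0$ the graph lies on an algebraic curve of degree at most $E_0=D^{d^{O(1)}}$. The radius is therefore at least $ct^{E_0}$, and $\lambda\le r_0:=dE_0$.

Take $\kappa=D(r_0+2)$. By Lemma 6, $\mathrm{RLCT}(T)=(\lambda,m)$. Proposition 15, applied to an edge of $\mathcal F_0$, gives
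$$\lambda=\frac{\alpha_1+\dots+\alpha_n}{\alpha_0}$$
with integers $0\le\alpha_i\le E_1=D^{d^{O(1)}}$. It also gives $m\le n+1$.

**Step 4. Parameters.** Keep this $\kappa$, and let $f$ and $\Theta$ depend on $\omega$. The numbers $r_0$, $E$, $E_1$ and $E_2$ do not depend on $\omega$. By Step 3 there are $D^{d^{O(1)}}$ candidates $(r,\mu)$ for a finite value, all with $r\le r_0$. Each has $D^{d^{O(1)}}$ admissible weights.

For each weight, regard (11) as a formula with free variables $\omega$. Use the definition of $\Gamma$ with $O(n^2)$ variables from Section 5.1. The formula then has five blocks and $(d+d')^{O(1)}$ variables. The number and the degrees of its polynomials are $(sD)^{d^{O(1)}}$.

Proposition 4 eliminates its quantifiers within the stated time. By (12) we obtain, for each candidate, the set of $\omega$ with $\mathrm{RLCT}_\Theta(f)\le(r,\mu)$. The level sets, including the one where $\lambda=\infty$, are Boolean combinations of these sets. One more application of Proposition 4 removes the empty ones. This proves Theorem 2.

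**Step 5. Proof of Corollary 3.** By Step 3, a finite $\lambda$ has $L^{O(1)}$ bits, also for circuit inputs. Binary search and continued fractions recover $(\lambda,m)$ from polynomially many instances of the problem in Theorem 1. Since $\exists\mathbb R\subseteq\mathrm{PSPACE}$, the first statement follows.

The complex threshold of $\langle h_1,\dots,h_s\rangle$ at the origin is the supremum of those $r$ for which $(\sum_j|h_j|^2)^{-r}$ is integrable near $0$. It is thus the real threshold at $0$ of the polynomial $\sum_j|h_j|^2$ on $\mathbb R^{2d}$. The space bound follows from the first statement. The time bound follows from Theorem 2, with the radius of the ball as the parameter.

Finally, for a semialgebraic set $X\subset\mathbb R^d$ put
$$S_t=\{\theta:\ 1/2\le|\theta|<1,\ \theta/t\in X\}.$$
Clearing the powers of $t$ from denominators increases the circuit size only polynomially. The part of $X$ in the shell $2^{j-1}\le|x|<2^j$ has volume $2^{jd}\operatorname{vol}S_{2^{-j}}$. So $X$ has infinite volume exactly when $\mathrm{RLCT}(S)\le(d,1)$, and Step 1 applies.

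For hardness, take $f$ and $b$ from Step 2. The set $\{(\theta,w):|\theta|<1,\ w>0,\ w^2f(\theta)^b<1\}$ has volume $\int_{|\theta|<1}f^{-b/2}$. This is infinite exactly when $\lambda\le b/2$. ∎
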